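\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}

\newcommand{\size}[1]{\left|#1\right|}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}
\title{\textbf{Highly connected critical graphs of large girth}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We prove that for every $k\geq 4$ there are edge-critical
  $k$-chromatic graphs whose girth and connectivity are both
  arbitrarily large. Thus the $4$-critical graphs of large minimum
  degree, first found by Simonovits and Toft in 1972, need not contain
  short cycles, and Dirac's conjecture on highly connected
  $4$-critical graphs holds for graphs of any prescribed girth.
\end{abstract}

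\section{Introduction}
\label{sec:introduction}

A graph is \emph{$k$-critical} if its chromatic number is $k$ and each
of its proper subgraphs is $(k-1)$-colourable. The $3$-critical graphs
are the odd cycles. For $k\geq 4$, a $k$-critical graph has minimum
degree at least $k-1$, and it is an old problem to decide how far this
bound can be exceeded~\cite[Chapter~5]{JT95}. Dirac~\cite{Dir52} noticed
that the join of two long odd cycles is a $6$-critical graph of large
minimum degree. The case $k=4$ took longer: Toft~\cite{Tof70} found
$4$-critical graphs with quadratically many edges, and
Simonovits~\cite{Sim72} and Toft~\cite{Tof72} found $4$-critical graphs
with $n$ vertices and minimum degree of order $n^{1/3}$.

Dirac conjectured that there is a $d$-connected $4$-critical graph for
every $d\geq 3$, and Erd\H os conjectured that there is a $d$-regular
one (see~\cite{DMP03,DMP07}). Dobrynin, Melnikov and
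Pyatkin~\cite{DMP03,DMP07} found circulants with both properties for
even $d\leq 16$.

All these examples have many $4$-cycles, as they are either circulants
or built around complete bipartite graphs. Pegden~\cite{Peg13} showed
that dense critical graphs can avoid short \emph{odd} cycles, but his
graphs are too dense to avoid $4$-cycles. On the other hand, the theorem
of Erd\H os~\cite{Erd59} on girth and chromatic number gives $k$-critical
graphs of any girth. They arise by passing to a minimal subgraph, and
this step gives no control over degrees or connectivity. Can a critical
graph have large girth and large minimum degree at the same time? As far
as we know, this has not been decided before. We show that it can, even
with connectivity in place of minimum degree:

\begin{theorem}\label{thm:main}
  For all $k\geq 4$ and $d\geq 3$ there is an integer $\Delta$ such
  that for every $g$, there exists a $d$-connected $k$-critical graph of
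  girth greater than $g$ and maximum degree at most $\Delta$.
\end{theorem}

We remark that the graphs we obtain need not be regular, so we do not
prove the corresponding strengthening of Erd\H os's conjecture. Their
order is also exponentially large in $d$.

We construct a graph $G$ that is not $(k-1)$-colourable, together with a
$d$-connected spanning subgraph $\Theta$ such that $G-e$ is
$(k-1)$-colourable for every edge $e$ of $\Theta$. Every $k$-critical
subgraph of $G$ then contains $\Theta$. The role of the edges outside
$\Theta$ is to force any $(k-1)$-colouring into one of a bounded number
of shapes. In each shape, one long odd cycle of $\Theta$ is left with two
colours, and every vertex outside a few auxiliary classes lies on many of
these cycles.

Several ingredients are borrowed. Sparse graphs with prescribed
colourings go back to Bollob\'as and Sauer~\cite{BS76} and
M\"uller~\cite{Mul79} (see also~\cite{NZ04}), and the use of powers of a
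complete graph for this purpose to Greenwell and Lov\'asz~\cite{GL74}.
We cannot apply these results directly, because no vertex of $\Theta$ may
be sacrificed to a gadget and a vertex on our cycles has to be rigid in
some colourings and free in others. The substitute is
Lemma~\ref{l:key}. Its proof uses winding numbers in a product, as in
El-Zahar and Sauer~\cite{ES85}, and a parity argument related to Youngs'
theorem on projective quadrangulations~\cite{You96}.

Graph-theoretic terminology follows Diestel~\cite{Die17}. In
Section~\ref{sec:preliminaries} we introduce an auxiliary graph $T$ and
prove a probabilistic lemma. The graph $G$ is defined in
Section~\ref{sec:definition}. Section~\ref{sec:chi} shows that it is not
$(k-1)$-colourable, and Section~\ref{sec:critical} deals with the
subgraph $\Theta$ and completes the proof.

\section{Preliminaries}
\label{sec:preliminaries}

Throughout the paper, $k\geq 4$ and $d\geq 3$ are fixed. We put $s=d+1$
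and $M=6s+4$, and write $[M]=\{1,\dots,M\}$.

Let $\Sigma$ be the triangle on $\{1,2,3\}$ with a fourth vertex $*$, the
\emph{star}, joined to $3$ only. Any two vertices of $\Sigma$, distinct
or not, are joined by a walk of every length at least $4$. Let
$a\mapsto\bar a$ be the map exchanging $1$ with $2$ and $3$ with $*$;
thus $\bar a$ is a neighbour of $a$.

For a finite set $J$, the graph $\Sigma^J$ consists of all vectors with
entries in $\Sigma$ indexed by $J$, two vectors being adjacent if they
are adjacent in every coordinate. The bar is applied to vectors
coordinatewise. An \emph{anchor} of a vector $v$ is a set of $2s+1$
coordinates on which $v$ has $s$ stars, $s$ threes, and one entry from
$\{1,2\}$. Note that $v$ and $\bar v$ have the same anchors.

Let $T$ be the subgraph of $\Sigma^{[M]}$ induced by the vectors that
have an anchor. The vertices of $T$ are called \emph{types}. For
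$j\in[M]$, let $T^j$ be the subgraph of $\Sigma^{[M]\setminus\{j\}}$
defined in the same way. If $x\in V(T^j)$ and $a\in V(\Sigma)$, then
$(x,a)_j$ denotes the type obtained from $x$ by inserting $a$ in
coordinate $j$.

\begin{lemma}\label{l:walks}
  Each graph $T^j$ is connected and non-bipartite.
\end{lemma}
\begin{proof}
  We show that any $u,v\in V(T^j)$ are joined by a walk of every length
  $\ell\geq 12$. A walk in a power of $\Sigma$ can be chosen separately
  in each coordinate. We say that it \emph{oscillates} on a set of
  coordinates if each step applies the bar on this set. A walk that
  oscillates on an anchor of its first vertex stays in $T^j$.

  Fix anchors of $u$ and $v$. As there are $3(2s+1)$ coordinates, some
  set $I$ of size $2s+1$ is disjoint from both. Let $p$ be a vector in
  $\Sigma^I$ with anchor $I$. Oscillating on the anchor of $u$, walk from
  $u$ in four steps to a vector $u'$ equal to $p$ on $I$. In the same
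  way, walk from $v$ in four steps to a vector $v'$ whose restriction to
  $I$ is $p$ if $\ell$ is even, and $\bar p$ if $\ell$ is odd. Since
  $\ell-8\geq 4$, there is a walk of length $\ell-8$ from $u'$ to $v'$
  that oscillates on $I$.
\end{proof}

\begin{lemma}\label{l:neighbour}
  Every type $v$ with $v_j=*$ has a neighbour in $T$ of the form
  $(x,3)_j$, where $x\in V(T^j)$.
\end{lemma}
\begin{proof}
  We need a neighbour $w$ of $v$ with an anchor avoiding $j$; the
  equality $w_j=3$ is then automatic. If $v$ has such an anchor, take
  $w=\bar v$. Otherwise, let $I$ be an anchor of $v$ and choose a
  coordinate $l\notin I$. Put $I'=(I\setminus\{j\})\cup\{l\}$. Since $I'$
  is not an anchor of $v$, we have $v_l\neq *$.

  If $v_l\in\{1,2\}$, obtain $w$ from $\bar v$ by setting $w_l=3$. If
  $v_l=3$, let $i\in I$ be the coordinate with $v_i\in\{1,2\}$, and
  obtain $w$ from $\bar v$ by setting $w_i=3$ and $w_l=1$. In both cases
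  $w$ is adjacent to $v$ and has anchor $I'$.
\end{proof}

For $j\in[M]$, define a graph $S_j$ on the types $v$ with $v_j=*$ by
joining two of them if they are adjacent in every coordinate other
than~$j$.

\begin{lemma}\label{l:star}
  Each graph $S_j$ is connected and non-bipartite. The degree of a type
  $v$ in $S_j$ is the same for all $j$ with $v_j=*$.
\end{lemma}
\begin{proof}
  The types $(x,*)_j$ with $x\in V(T^j)$ induce a copy of $T^j$ in $S_j$.
  By Lemma~\ref{l:neighbour}, every vertex of $S_j$ has a neighbour in
  this copy, so the first statement follows from Lemma~\ref{l:walks}. If
  $v_i=v_j=*$, then exchanging coordinates $i$ and $j$ is an isomorphism
  from $S_i$ to $S_j$ that fixes $v$.
\end{proof}

We now turn to the probabilistic part. We use the lopsided local lemma of
Erd\H os and Spencer~\cite{ES91} (see also~\cite[Chapter~5]{AS16}) in the
following form.

\begin{theorem}\label{thm:lll}
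  Let $\mathcal B$ be a finite family of events. For each
  $B\in\mathcal B$, let $\Gamma(B)\subseteq\mathcal B\setminus\{B\}$ and
  $x_B\in[0,1)$. Suppose that
  \[
    \Prob(B\mid\text{no event of $\mathcal E$ occurs})
    \leq x_B\prod_{B'\in\Gamma(B)}(1-x_{B'})
  \]
  for all $B\in\mathcal B$ and all
  $\mathcal E\subseteq\mathcal B\setminus(\Gamma(B)\cup\{B\})$ for which
  the left-hand side is defined. Then with probability at least
  $\prod_{B\in\mathcal B}(1-x_B)$, no event of $\mathcal B$ occurs.
\end{theorem}

Suppose that we have $L$ \emph{labels}, and for each label $x$ a set $V_x$
of size $n$, these sets being disjoint. A \emph{pattern} is a graph of
maximum degree at most $2$ whose vertices are labelled so that adjacent
vertices have distinct labels, and each label is used either $n$ times or
not at all. To avoid confusion, we call the vertices of a pattern
\emph{nodes}. A \emph{random embedding} of a pattern maps the nodes with
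label $x$ to $V_x$ by a uniformly random bijection, independently for
each label $x$ that is used.

The next lemma is a routine application of the local lemma to random
bijections, along the lines of~\cite{ES91} and of Lu and
Sz\'ekely~\cite{LS07}. Two parallel edges count as a cycle of length $2$.

\begin{lemma}\label{l:girth}
  For all $L$, $r$ and $g\geq 2$ there is $c>0$ such that the following
  holds for all sufficiently large $n$. If $r$ patterns, each of girth
  greater than $g$, are embedded randomly and independently, then with
  probability at least $c$ the multigraph formed by their images has no
  cycle of length at most $g$.
\end{lemma}
\begin{proof}
  The implicit constants below depend only on $L$, $r$ and $g$. Consider
  a cycle of length $\ell\leq g$ in the multigraph. Its edges come from
  $\ell$ edges of the patterns, which form some number $t\geq 1$ of
  disjoint paths with $\ell+t$ nodes in total. For each possible cycle and
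  each choice of such paths, we introduce the \emph{bad event} that these
  nodes are mapped to the corresponding vertices of the cycle.

  For given $\ell$ and $t$ there are $O(n^{\ell+t})$ bad events, since
  there are $O(n)$ choices for each vertex and for each path. Each of them
  has probability at most $(n-2g)^{-(\ell+t)}$. Hence the probabilities of
  all bad events sum to $O(1)$. By the same count, the sum is $O(1/n)$ for
  the bad events involving a given node or a given vertex. Let $\Gamma(B)$
  consist of the other bad events that share a node or a vertex with $B$.

  Let $\mathcal E$ be a family of bad events outside
  $\Gamma(B)\cup\{B\}$, and let $E$ be the event that none of them occurs.
  We check that $\Prob(B\mid E)\leq\Prob(B)$. Let $B'$ be the event that
  the nodes of $B$ receive some other possible list of images. For each
  pattern and each label $x$, choose a permutation of $V_x$ which takes
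  the images prescribed by $B$ to those prescribed by $B'$ and fixes every
  vertex occurring in neither list. Composing the embeddings with these
  permutations maps the outcomes in $B$ injectively to outcomes in $B'$.
  Under this map, a node not involved in $B$ either keeps its image or is
  sent to a vertex involved in $B$. Thus no event of $\mathcal E$ is
  created, and $\Prob(B\cap E)\leq\Prob(B'\cap E)$. All lists of images
  are equally likely, so summing over $B'$ gives the inequality.

  Put $x_B=2\Prob(B)$. For large $n$ we have $x_B\leq 1/2$ and
  $\prod_{B'\in\Gamma(B)}(1-x_{B'})\geq 1/2$. By Theorem~\ref{thm:lll},
  the probability that no bad event occurs is at least
  $\exp(-4\sum_B\Prob(B))$, which is bounded away from zero.
\end{proof}

\section{Definition of $G$}
\label{sec:definition}

We begin with the labels. For a type $v$, let $m(v)\geq 1$ be the degree
from Lemma~\ref{l:star}. The \emph{ordinary labels of type $v$} are the
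pairs $(v,i)$ with $1\leq i\leq M m(v)$. Among them, $(v,1)$ is a
\emph{core} label and the others are \emph{outer} labels. There are also
$k-4$ \emph{apex} labels $4,\dots,k-1$ (none if $k=4$).

Let $H$ be the following graph on the core and apex labels. Two core
labels are adjacent if their types are adjacent in $T$, and each apex
label is adjacent to all other vertices of $H$.

\begin{lemma}\label{l:cycles}
  There are odd cycles $Z_1,\dots,Z_M$ on the ordinary labels such that
  \begin{enumerate}[label=(\roman*)]
  \item the types of any two consecutive labels of $Z_j$ form an edge
    of~$S_j$,
  \item every ordinary label lies on at least $d$ of the cycles,
  \item any two of the cycles have a label in common.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Replace every edge of $S_j$ by $2M$ parallel edges, and then delete one
  copy of each edge of some odd cycle of $S_j$. The resulting multigraph
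  is connected, has an odd number of edges, and all its degrees are even.
  An Euler tour visits each vertex $v$ either $Mm(v)$ or $Mm(v)-1$ times.
  To obtain $Z_j$, replace these visits by distinct labels of type $v$; if
  one label has to be left out, let it be $(v,j)$.

  Property (i) is clear. A label $(v,i)$ lies on $Z_j$ whenever $v_j=*$
  and $j\neq i$. As every type has at least $s=d+1$ stars, (ii) follows.
  For (iii), take a type with stars in the two coordinates concerned; at
  most two of its labels are left out.
\end{proof}

Let $L$ be the total number of labels, and put
\[
  \varepsilon=\frac{1}{2kL},\qquad D=\frac{2}{\varepsilon^2}=8k^2L^2 .
\]
These numbers depend only on $k$ and $d$. In proving
Theorem~\ref{thm:main} we may assume that $g\geq 5dL$. Let $n\geq 9d$ be
an odd integer, large in terms of $k$, $d$ and $g$.

The vertex set of $G$ is the union of disjoint sets $V_x$ of size $n$, one
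for each label $x$. The label of a vertex in $V_x$ is $x$, and its type
(if $x$ is ordinary) is the type of $x$. The edges of $G$ come from
independent random embeddings of the following patterns:
\begin{enumerate}[label=(P\arabic*)]
\item\label{p:cycle} for each $j\in[M]$, a cycle whose labels run $n$
  times around $Z_j$; its image is denoted by $C_j$,
\item\label{p:apex} for each outer label $x$ and each apex label $a$, one
  perfect matching between $V_x$ and $V_a$,
\item\label{p:core} for each ordered pair of labels $x,y$ adjacent in $H$,
  a family of $D$ perfect matchings between $V_x$ and $V_y$,
\item\label{p:outer} for each outer label $x$, of type $v$ say, and each
  neighbour $w$ of $v$ in $T$, one perfect matching between $V_x$ and
  $V_{(w,1)}$.
\end{enumerate}
Each $C_j$ is an odd cycle. It passes through all of $V_x$ for every label
$x$ on $Z_j$, and so induces a cyclic order on $V_x$. The number of
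patterns does not depend on $g$ or $n$. Hence the maximum degree of $G$ is
bounded by some $\Delta=\Delta(k,d)$.

\begin{lemma}\label{l:properties}
  The embeddings can be chosen so that the following hold:
  \begin{enumerate}[label=(G\arabic*)]
  \item\label{g:girth} $G$ is a simple graph of girth greater than $g$.
  \item\label{g:large} If $x,y$ are adjacent in $H$, then there is an edge
    between any two sets $A\subseteq V_x$ and $A'\subseteq V_y$ of size at
    least $\varepsilon n$.
  \item\label{g:small} There is no set $B$ of vertices with core or apex
    labels such that $1\leq\size B\leq n/2$ and each $u\in B$ has the
    following property: for some neighbour $y$ in $H$ of the label of $u$,
    all neighbours of $u$ in $V_y$ belong to $B$.
  \item\label{g:order} Let $x$ be a label on $Z_i$ and $Z_j$, where
    $i\neq j$. If $A\subseteq V_x$ is a union of at most $d$ intervals in
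    each of the cyclic orders induced by $C_i$ and $C_j$, then
    $\size A\leq 4d$ or $\size A\geq n-4d$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  By Lemma~\ref{l:girth}, \ref{g:girth} holds with probability bounded
  away from zero. It is therefore enough to show that each of the other
  properties fails with probability $o(1)$ as $n\to\infty$.

  For \ref{g:large}, a random perfect matching has no edge between given
  sets $A$ and $A'$ with probability at most
  $(1-\varepsilon)^{\varepsilon n}\leq e^{-\varepsilon^2n}$. So the
  probability of failure is at most
  $L^2\,4^ne^{-D\varepsilon^2n}=L^2(4e^{-2})^n=o(1)$.

  For \ref{g:small}, there are at most $(eLn/b)^b$ sets $B$ of size $b$,
  and at most $L^b$ ways to choose a label $y$ for each $u\in B$. If
  $u\in V_x$, then the partners of $u$ in the $D$ matchings of the ordered
  pair $x,y$ must all lie in $B$. A random perfect matching sends $t$
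  given vertices of one side into $B$ with probability at most $(b/n)^t$,
  so all the conditions hold with probability at most $(b/n)^{Db}$. Since
  $eL^2\leq 2^{D-2}$, the probability of failure is at most
  \[
    \sum_{1\leq b\leq n/2}\Bigl(eL^2(b/n)^{D-1}\Bigr)^b
    \leq\sum_{1\leq b\leq n/2}(b/n)^b=o(1).
  \]

  For \ref{g:order}, in each of the two patterns there are at most
  $(n^2+1)^d$ sets of nodes with label $x$ that are unions of at most $d$
  intervals. Two such sets, one from each pattern and both of size $b$,
  have the same image with probability $1/\binom nb$. For $4d<b<n-4d$ this
  is $O(n^{-4d-1})$. So the probability of failure is $O(1/n)$.
\end{proof}

From now on, $G$ is a fixed graph satisfying
\ref{g:girth}--\ref{g:order}.

\section{Chromatic number}
\label{sec:chi}

In this section, we show that $G$ is not $(k-1)$-colourable. Each
coordinate $j$ gives a $3$-colouring of $T$, in which the type $v$
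receives colour $v_j$ and the star is read as $1$. The main step is to
show that every $3$-colouring of $T$ contains the rigid part of one of
these.

\begin{lemma}\label{l:key}
  For every proper $3$-colouring $f$ of $T$ there is $j\in[M]$ such that,
  after renaming the colours, $f((x,a)_j)=a$ for all $x\in V(T^j)$ and
  $a\in\{1,2,3\}$.
\end{lemma}
\begin{proof}
  For $j\in[M]$ and $x\in V(T^j)$, we call the set
  $\{(x,1)_j,(x,2)_j,(x,3)_j\}$ a \emph{fibre}. Suppose that some fibre
  receives three colours, say $f((x,a)_j)=a$ for $a=1,2,3$. If $y$ is a
  neighbour of $x$ in $T^j$, then $(y,a)_j$ is adjacent to the two
  vertices $(x,b)_j$ with $b\in\{1,2,3\}\setminus\{a\}$, so it has colour
  $a$. Since $T^j$ is connected, the lemma follows. (This step is taken
  from~\cite{GL74}.)

  Assume, then, that no fibre receives three colours. We identify
  $\{1,2,3\}$ with $\ZZ_3$, both for colours and for entries of vectors.
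  For adjacent types $u,v$, let $\omega(u,v)\in\{1,-1\}$ be congruent to
  $f(v)-f(u)$ modulo $3$. The \emph{winding} of a walk is the sum of
  $\omega$ over its steps. Two walks of length $2$ with the same ends have
  the same winding, because their windings lie in $\{-2,0,2\}$ and are
  congruent modulo $3$. Consequently, the winding of a closed walk is not
  affected by the following operations:
  \begin{itemize}
  \item replacing a vertex by another common neighbour of its predecessor
    and its successor,
  \item inserting a step along an edge followed by the step back.
  \end{itemize}

  Let $I\subseteq[M]$ have size $2s+1$, and let $p\in\Sigma^I$ have anchor
  $I$. We write $T_p$ for the subgraph of $T$ induced by the vectors whose
  restriction to $I$ is $p$ or $\bar p$. Every edge of $T_p$ switches
  between these two restrictions, so $T_p$ is bipartite. It is connected,
  since the coordinates outside $I$ are unconstrained.

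  \begin{claim}\label{cl:zero}
    Every closed walk $W$ in $T_p$ has winding zero.
  \end{claim}
  \noindent
  Call the coordinates outside $I$ \emph{free}. If a vertex of $W$ has a
  star in a free coordinate, then its two neighbours on $W$ have a three
  there, and we may replace the star by $1$. So we may assume that each
  step of $W$ changes each free coordinate by $+1$ or $-1$. The
  \emph{displacement} of $W$ in a free coordinate is the sum of these
  changes, taken in $\ZZ$. It is divisible by $3$ because $W$ is closed,
  and it is even because $W$ has even length.

  Exchanging two consecutive changes in one free coordinate alters only
  one vertex of the walk. Hence the changes in each free coordinate can be
  permuted arbitrarily without affecting the winding. It follows that two
  such closed walks with the same initial vertex and the same
  displacements have the same winding: pad the shorter one to the length
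  of the longer one, and then permute.

  Let $z$ be the initial vertex of $W$. For a free coordinate $j$, let
  $W_j$ be a closed walk of length $6$ from $z$ in which coordinate $j$
  increases by $1$ in every step, while the rest of the vector alternates
  between two adjacent vertices $x,y$ of $T^j$, with no stars in free
  coordinates. Its displacement is $6$ in coordinate $j$ and $0$ in the
  other free coordinates. Its winding is even and divisible by $3$, so it
  is $0$ or $\pm 6$. In the latter case, the colour changes by the same
  amount in each step, and the first, third and fifth vertex have distinct
  colours. These three vertices form a fibre, contrary to our assumption.
  Thus $W_j$ has winding zero. As $W$ has the same displacements as a
  concatenation of the walks $W_j$ and their reverses, the claim is
  proved.

  \medskip
  Choose three disjoint sets $I_1,I_2,I_3\subseteq[M]$ of size $2s+1$, and
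  vectors $p_t\in\Sigma^{I_t}$ with anchor $I_t$. By Claim~\ref{cl:zero},
  there are functions $h_t\colon V(T_{p_t})\to\ZZ$ such that
  $h_t(v)-h_t(u)=\omega(u,v)$ for every edge $uv$ of $T_{p_t}$. Define
  $\sigma_t(v)$ to be $1$ if $v$ equals $p_t$ on $I_t$, and $-1$ if it
  equals $\bar p_t$ there.

  \begin{claim}\label{cl:overlap}
    For $t\neq t'$ there are real numbers $\alpha_{tt'}$ and
    $\beta_{tt'}\neq 0$ such that
    $h_t-h_{t'}=\alpha_{tt'}+\beta_{tt'}\sigma_t\sigma_{t'}$ on
    $T_{p_t}\cap T_{p_{t'}}$.
  \end{claim}
  \noindent
  The intersection has exactly two components, one for each value of
  $\sigma_t\sigma_{t'}$, and $h_t-h_{t'}$ is constant on each of them.
  This gives the formula. Every edge of the connected graph $T_{p_t}$
  changes both $\sigma_t$ and the parity of $h_t$, so
  $(-1)^{h_t}\sigma_t$ is constant, and likewise for $t'$. Hence the two
  values of $h_t-h_{t'}$ have different parities, and $\beta_{tt'}\neq 0$.

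  \medskip
  On $T_{p_1}\cap T_{p_2}\cap T_{p_3}$, the triple
  $(\sigma_1,\sigma_2,\sigma_3)$ takes all eight possible values. Adding
  up $h_1-h_2$, $h_2-h_3$ and $h_3-h_1$, we find that
  \[
    (\alpha_{12}+\alpha_{23}+\alpha_{31})
    +\beta_{12}\sigma_1\sigma_2+\beta_{23}\sigma_2\sigma_3
    +\beta_{31}\sigma_3\sigma_1=0
  \]
  identically on $\{1,-1\}^3$. The functions $1$, $\sigma_1\sigma_2$,
  $\sigma_2\sigma_3$ and $\sigma_3\sigma_1$ are linearly independent, so
  this contradicts Claim~\ref{cl:overlap}.
\end{proof}

We now transfer Lemma~\ref{l:key} from $T$ to $G$.

\begin{proposition}\label{p:chi}
  The graph $G$ is not $(k-1)$-colourable.
\end{proposition}
\begin{proof}
  Suppose that $f$ is a proper $(k-1)$-colouring of $G$. For each vertex
  $x$ of $H$, let $\varphi(x)$ be a most frequent colour in $V_x$. It
  appears there at least $\varepsilon n$ times, so by \ref{g:large},
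  $\varphi$ is a proper colouring of $H$. The apex labels receive $k-4$
  distinct colours, which leaves three colours for the copy of $T$ on the
  core labels. Let $j$ be given by Lemma~\ref{l:key}. Let $\mathcal F$
  consist of the apex labels and of the core labels of the types $(x,a)_j$
  with $x\in V(T^j)$ and $a\in\{1,2,3\}$. After renaming the colours,
  every apex label $a$ has $\varphi$-colour $a$, and so does every core
  label in $\mathcal F$ of type $(x,a)_j$.

  Since $T^j$ has no isolated vertex, for each $x\in\mathcal F$ and each
  colour $\gamma\neq\varphi(x)$ there is a neighbour
  $y(x,\gamma)\in\mathcal F$ of $x$ in $H$ whose $\varphi$-colour
  is~$\gamma$. Put
  \[
    B=\bigcup_{x\in\mathcal F}\{u\in V_x:\ f(u)\neq\varphi(x)\}.
  \]
  By \ref{g:large}, applied to $x$ and $y(x,\gamma)$, fewer than
  $\varepsilon n$ vertices of $V_x$ have any given colour
  $\gamma\neq\varphi(x)$. Hence $\size B\leq kL\varepsilon n=n/2$. If
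  $u\in B\cap V_x$ has colour $\gamma$, then none of its neighbours in
  $V_{y(x,\gamma)}$ has colour $\gamma$, so they all belong to $B$. By
  \ref{g:small}, $B$ is empty.

  Now let $u$ be a vertex of $C_j$ and let $v$ be its type, so that
  $v_j=*$. By Lemma~\ref{l:neighbour}, $v$ has a neighbour $w=(x,3)_j$
  with $x\in V(T^j)$. By \ref{p:core} or \ref{p:outer}, $u$ has a
  neighbour in $V_{(w,1)}$, and this neighbour has colour $3$. By
  \ref{p:apex} or \ref{p:core}, $u$ also has a neighbour in each of
  $V_4,\dots,V_{k-1}$, and these have colours $4,\dots,k-1$. Thus only the
  colours $1$ and $2$ appear on the odd cycle $C_j$, a contradiction.
\end{proof}

\section{Criticality}
\label{sec:critical}

Let $\Theta$ be the spanning subgraph of $G$ formed by the cycles
$C_1,\dots,C_M$ and the matchings in \ref{p:apex}. We show that all its
edges are critical in $G$ and that it is $d$-connected.

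\begin{proposition}\label{p:critical}
  If $e$ is an edge of $\Theta$, then $G-e$ is $(k-1)$-colourable.
\end{proposition}
\begin{proof}
  For $j\in[M]$, consider any assignment of colours to the vertices of $G$
  that obeys the following rules:
  \begin{enumerate}[label=(R\arabic*)]
  \item a vertex with apex label $a$ gets colour $a$,
  \item a vertex of type $v$ with $v_j\neq *$ gets colour $v_j$,
  \item\label{r:free} a vertex of type $v$ with $v_j=*$ gets colour $1$
    or $2$.
  \end{enumerate}
  We claim that every monochromatic edge belongs to $C_j$. An edge with an
  apex label at one end is clearly not monochromatic. Any other edge
  outside $C_j$ joins two vertices whose types are adjacent in $T$ or in
  some $S_i$ with $i\neq j$. In either case, the $j$-th entries of these
  types are adjacent in $\Sigma$. As the only neighbour of the star is
  $3$, the two ends get different colours.

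  All vertices of $C_j$ fall under \ref{r:free}. So if $e$ is an edge of
  $C_j$, we obtain a proper colouring of $G-e$ by alternating $1$ and $2$
  along the path $C_j-e$.

  Otherwise $e=uz$, where $u$ has an outer label and $z$ has an apex label
  $a$. By Lemma~\ref{l:cycles}(ii), $u$ lies on some cycle $C_j$. Apply
  the rules for this $j$, alternating $1$ and $2$ along the path $C_j-u$,
  and then recolour $u$ with $a$. Since $z$ is the only neighbour of $u$
  in $V_a$, the result is a proper colouring of $G-e$.
\end{proof}

\begin{proposition}\label{p:connected}
  The graph $\Theta$ is $d$-connected.
\end{proposition}
\begin{proof}
  Put $\Theta_0=C_1\cup\dots\cup C_M$. The vertices of $\Theta_0$ are
  those with ordinary labels. Every other vertex of $\Theta$ has a
  neighbour in $V_x$ for each outer label $x$, and there are more than $d$
  such labels. It is therefore enough to prove that $\Theta_0$ is
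  $d$-connected. The cycles $C_j$ are edge-disjoint by \ref{g:girth}, so
  by Lemma~\ref{l:cycles}(ii), $\Theta_0$ has minimum degree at least
  $2d$.

  Suppose that $V(\Theta_0)$ is partitioned into sets $X$, $Y$ and $S$,
  where $X$ and $Y$ are nonempty, $\size S<d$, and no edge of $\Theta_0$
  joins $X$ to $Y$. Each graph $C_j-S$ has at most $d$ components, and
  each component lies within $X$ or within $Y$. So if a label $x$ lies on
  $Z_j$, then $X\cap V_x$ is a union of at most $d$ intervals in the order
  induced by $C_j$. Every ordinary label $x$ lies on at least two of the
  cycles $Z_j$. By \ref{g:order}, either $\size{X\cap V_x}\leq 4d$, in
  which case we call $x$ \emph{light}, or $\size{X\cap V_x}\geq n-4d$, in
  which case we call it \emph{heavy}.

  If $x$ and $y$ are consecutive on $Z_j$, then $C_j$ contains a perfect
  matching between $V_x$ and $V_y$. Were $x$ heavy and $y$ light, at least
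  $n-8d\geq d$ edges of this matching would leave $X$, and they would all
  have to end in $S$. This is impossible. By
  Lemma~\ref{l:cycles}(ii)--(iii), the ordinary labels are therefore all
  light or all heavy. It follows that one of $X$ and $Y$, say $X$, has at
  most $4dL$ vertices.

  Now $\size{X\cup S}<5dL\leq g$, so $X\cup S$ induces a forest in
  $\Theta_0$. Every vertex of $X$ has degree at least $2d$ in this forest.
  Hence the forest has at least $2d$ leaves, and all of them lie in $S$.
  This contradicts $\size S<d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Proposition~\ref{p:chi}, $G$ has a minimal subgraph $G'$ that is not
  $(k-1)$-colourable. Such a subgraph is $k$-critical. By
  Proposition~\ref{p:critical}, it contains every edge of $\Theta$, and
  hence every vertex of $G$. By Proposition~\ref{p:connected}, $G'$ is
  $d$-connected. Being a subgraph of $G$, it has girth greater than $g$
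  and maximum degree at most $\Delta$.
\end{proof}

\end{document}
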